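\documentclass[final,5p,times,twocolumn]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{braket}
\usepackage{combelow}

\def\psibar{{\overline{\psi}}}
\def\tr{\operatorname{tr}}
\def\LL{{\mathcal{L}}}
\def\PV{{\text{PV}}}

\begin{document}

\begin{frontmatter}

\title{Renormalised fermion vacuum expectation values on anti-de Sitter gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The renormalised fermion condensate, charge current and stress-energy tensor of a Dirac field of any mass are found exactly on four-dimensional Siklos space-times. These are gravitational waves on anti-de Sitter space-time, and the wave profile is an arbitrary function of three variables with bounded derivatives. The condensate, current and trace keep their anti-de Sitter values. The stress-energy tensor acquires a nonlocal null term, which is linear in the profile at every amplitude and is given explicitly. The semi-classical Einstein equations reduce to an algebraic condition and one linear equation, with an infinite-dimensional family of exact solutions.
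\end{abstract}

\end{frontmatter}

\section{Introduction}

Exact results for the renormalised stress-energy tensor (SET) of a massive quantum field are rare, and those on anti-de Sitter space-time (adS) rely on its symmetry. For a Dirac field in four dimensions, the vacuum SET was found by Camporesi and Higuchi \cite{CH}. Ambru\cb{s} and Winstanley \cite{AW} used the Schwinger--de Witt and Hadamard methods to obtain closed forms for the vacuum expectation values (v.e.v.s) of the SET, the fermion condensate (FC) and the charge current (CC). Later work treats thermal states \cite{AWth}, cosmic strings \cite{BdM} and the alternative boundary condition \cite{BKS}. In all these cases the geometry remains locally adS.

In this letter, we extend the Schwinger--de Witt v.e.v.s of \cite{AW} from adS to the Siklos space-times \cite{Siklos}. These contain a free function $H$ of three variables, and generically have nonzero Weyl curvature and only one Killing vector. We show that
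\begin{equation}
 \braket{T_{\mu\nu}}_{\text{ren}}=\frac14\braket{T}_{\text{adS}}\,g_{\mu\nu}
 +\frac{\omega^4}{80\pi^2}\left[\Pi(\LL)H\right]\ell_\mu\ell_\nu .
 \label{eq:main}
\end{equation}
Here $\omega$ is the inverse adS radius, $\ell_\mu$ is null, $\LL$ is a second-order operator on the wave fronts, and $\Pi$ is the meromorphic function \eqref{eq:Pi}. No expansion in the amplitude, the curvature or the mass is made. Setting $H=0$ recovers \cite{AW}.

Several earlier results are close to ours. Vacuum plane waves on flat space-time do not polarise the vacuum \cite{plane}, and an exact semi-classical shock wave was found in \cite{LM} for massless scalars with $\Lambda=0$. On Siklos metrics, the field equations of any \emph{local} theory of gravity become linear in $H$ \cite{GST}. One-loop photon propagation on these metrics was studied in \cite{Mohseni}. On adS itself, spectral representations are known for the graviton self-energy due to a conformal scalar \cite{PS} and for the spin-zero fermion loop \cite{CPK}. To our knowledge, neither the full nonlocal SET on Siklos space-times nor the function $\Pi$ has been obtained before.

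\section{Dirac equation on Siklos space-times}

We follow the conventions of \cite{AW}: the signature is $(-,+,+,+)$, $\{\gamma^\mu,\gamma^\nu\}=-2g^{\mu\nu}$, and $(i\gamma^\mu D_\mu-m)\psi=0$ with $k=m/\omega\ge0$. The metric is
\begin{equation}
 ds^2=\frac{-2\,du\,dv+H(u,X)\,du^2+dx^2+dz^2}{\omega^2z^2},
 \label{eq:metric}
\end{equation}
where $X=(x,z)$ and $z>0$. We assume that $H$ is real and smooth, and that $H$ and all its derivatives with respect to $\partial_u$, $z\partial_x$ and $z\partial_z$ are bounded. We write $\|H\|=\sup|H|$, which need not be small.

With $\ell_\mu=(\omega z)^{-1}\nabla_\mu u$, the curvature satisfies $R=-12\omega^2$ and \cite{Siklos}
\begin{align}
 G_{\mu\nu}&=3\omega^2g_{\mu\nu}-\tfrac12\omega^2(\LL H)\,\ell_\mu\ell_\nu,
 \label{eq:G}\\
 \LL&=z^2(\partial_x^2+\partial_z^2)-2z\partial_z .
\end{align}
An example with $\LL H=0$ is $H=f(u)(1+qz)e^{-qz}\cos qx$.

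Put $\psi=(\omega z)^{3/2}\chi$, which removes the conformal factor in \eqref{eq:metric}, and use the frame
$e_+=\partial_u+\tfrac12H\partial_v$, $e_-=\partial_v$, $\partial_x$, $\partial_z$.
The only spin connection term lies in $D_+$ and is proportional to $\partial_iH\,\gamma^i\gamma^+$. It drops out of the Dirac operator because $(\gamma^+)^2=0$. Splitting $\chi$ into its two-component light-front projections $\phi$ and $\eta$ \cite{KS} gives
\begin{gather}
 i\sqrt2\,e_+\phi=h\eta,\qquad i\sqrt2\,\partial_v\eta=h\phi,
 \label{eq:dirac}\\
 h=\begin{pmatrix}-i\partial_x&-\partial_z+k/z\\ \partial_z+k/z&i\partial_x\end{pmatrix}.
\end{gather}

The operator $h^2$ is diagonal, with entries $-\partial_x^2-\partial_z^2+k(k\pm1)/z^2$. We take the standard boundary condition, for which its eigenfunctions are $e^{iqx}\sqrt z\,J_{k\pm1/2}(q'z)$. Then $h$ is self-adjoint on $L^2(d^2X)$ and has no kernel. The kernel of $K_s=e^{-sh^2}$ is
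\begin{equation}
 K_s(X,X')=\frac{\sqrt{zz'}\,e^{-w\xi}}{4\sqrt\pi\,s^{3/2}}\operatorname{diag}(I_+,I_-),
 \label{eq:K}
\end{equation}
where $I_\pm=I_{k\pm1/2}(w)$, $\Delta x=x-x'$ and
\begin{equation}
 w=\frac{zz'}{2s},\qquad \xi=\frac{\Delta x^2+z^2+z'^2}{2zz'} .
\end{equation}
The Bessel recurrence relations give
\begin{equation}
 hK_s=\frac{\sqrt{zz'}\,e^{-w\xi}}{8\sqrt\pi\,s^{5/2}}
 \begin{pmatrix}i\Delta x\,I_+&zI_--z'I_+\\ z'I_--zI_+&-i\Delta x\,I_-\end{pmatrix}.
 \label{eq:hK}
\end{equation}

\section{Two-point function for the light-front vacuum}

For modes proportional to $e^{-ipv}$, equations \eqref{eq:dirac} give $\eta=h\phi/(\sqrt2p)$. The component $\phi$ evolves with the unitary propagator $U_p(u,u')$ defined by
\begin{equation}
 i\partial_uU_p=\left(\frac{h^2}{2p}-\frac{pH}{2}\right)U_p,\qquad U_p(u',u')=1 .
 \label{eq:U}
\end{equation}
Since $p$ is conserved, there is a vacuum in which modes with $p>0$ are empty and those with $p<0$ are filled. Its two-point function $W=\braket{\chi\chi'^\dagger}$ is
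\begin{equation}
 W=\int_0^\infty\frac{dp\,e^{-ip\Delta v}}{2\sqrt2\,\pi}
 \begin{pmatrix}1\\ \frac{h}{\sqrt2p}\end{pmatrix}U_p(u,u')
 \begin{pmatrix}1&\frac{h}{\sqrt2p}\end{pmatrix}.
 \label{eq:W}
\end{equation}
For $H=0$ this is the usual Poincar\'e mode sum for the adS vacuum of \cite{AW}. We show in the appendix that the state is Hadamard for every $H$ in our class.

Take $\Delta u>0$ and $-2\Delta v>\|H\|\Delta u$. The operator $U_p$ is analytic for $\operatorname{Im}p>0$, where
\begin{equation}
 \|U_p\|\le\exp\left(\tfrac12\|H\|\,\Delta u\operatorname{Im}p\right).
 \label{eq:Ubound}
\end{equation}
We may therefore rotate the contour to $p=i\Delta u/2s$ with $s>0$. The origin does not contribute (see the appendix). The blocks of $W$ become
\begin{subequations}\label{eq:Ws}
\begin{align}
 W_{\phi\phi}&=\frac{i\Delta u}{4\sqrt2\,\pi}\int_0^\infty\frac{ds}{s^2}\,e^{\Delta u\Delta v/2s}\,\mathcal U_s,\\
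 W_{\eta\phi}&=\frac1{4\pi}\int_0^\infty\frac{ds}{s}\,e^{\Delta u\Delta v/2s}\,h\,\mathcal U_s,\\
 W_{\eta\eta}&=\frac{-i}{2\sqrt2\,\pi\Delta u}\int_0^\infty ds\,e^{\Delta u\Delta v/2s}\,h\,\mathcal U_s\,h,
\end{align}
\end{subequations}
and $W_{\phi\eta}$ has $\mathcal U_sh$ in place of $h\,\mathcal U_s$. Here $\mathcal U_s$ is the Dyson series
\begin{equation}
 \mathcal U_s=K_s-\frac{\Delta u^2}{4s^2}\int_0^sds_1\,K_{s-s_1}HK_{s_1}+\dots,
 \label{eq:dyson}
\end{equation}
with $H$ evaluated at $u'+\Delta u\,s_1/s$.

Each power of $H$ in \eqref{eq:dyson} is accompanied by $\Delta u^2$, and this is what makes an exact calculation possible. The entries of $K_s$ are nonnegative, so the semigroup law bounds the kernel of the $n$th term by
\begin{equation}
 \frac1{n!}\left(\frac{\|H\|\Delta u^2}{4s}\right)^nK_s(X,X').
\end{equation}
Smear $X$ and $X'$ over disjoint neighbourhoods, so that $h$ acts on the test functions. Then $K_s$ is exponentially small as $s\to0$ and is $O(s^{-k-1})$ as $s\to\infty$. Dominated convergence allows us to expand \eqref{eq:Ws} as $\Delta u\to0$ at fixed $\Delta v/\Delta u$. In the zeroth-order term of $W_{\eta\eta}$ we first use $h^2K_s=-\partial_sK_s$ and integrate by parts. Up to $O(\Delta u^2)$,
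\begin{subequations}\label{eq:jet}
\begin{align}
 W_{\phi\phi}&=\frac{i\Delta u}{4\sqrt2\,\pi}Z,\qquad
 W_{\eta\phi}=\frac1{4\pi}\int_0^\infty\frac{ds}{s}\,hK_s,\\
 W_{\eta\eta}&=\frac{i}{4\sqrt2\,\pi}\left(\Delta v\,Z+\tfrac12\Delta u\,Y[H]\right),
\end{align}
\end{subequations}
where
\begin{equation}
 Z=\int_0^\infty\frac{ds}{s^2}K_s,\qquad
 Y[H]=\int_0^\infty\!\!\int_0^\infty\frac{hK_{s_1}HK_{s_2}h}{(s_1+s_2)^2}\,ds_1ds_2 .
\end{equation}
A Hadamard two-point function is smooth at small space-like separation, and $\Delta v/\Delta u$ ranges over an interval. Hence \eqref{eq:jet} gives $W$ and all its first derivatives at $\Delta u=\Delta v=0$, $X\ne X'$. One more integration by parts shows that $Y[1]=-Z$.

\section{Vacuum expectation values}

The operators of interest are $\psibar\psi$, $J^\mu=\psibar\gamma^\mu\psi$ and
\begin{equation}
 T_{\mu\nu}=-\tfrac i2\left[\psibar\gamma_{(\mu}D_{\nu)}\psi-\overline{D_{(\mu}\psi}\,\gamma_{\nu)}\psi\right].
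\end{equation}
We regularise them with the Pauli--Villars sum
\begin{equation}
 [F]_\PV=\sum_{i=0}^8c_iF(m_i),\quad c_i=(-1)^i\binom8i,\quad m_i=m+iM,
\end{equation}
which annihilates polynomials in $m$ of degree at most seven. The terms of the Hadamard expansion that are not $C^1$ are such polynomials. So $[W]_\PV$ is $C^1$ near coincidence, and the points can be joined along any direction. We join them within a wave front, where \eqref{eq:jet} applies.

The FC, CC and axial current contain no derivatives. By \eqref{eq:jet} they do not depend on $H$, so they take their adS values and both currents vanish. The spin connection enters $T_{\mu\nu}$ only through the axial current, and therefore does not contribute.

The only first frame derivative of $W$ that depends on $H$ is $e_+W_{\eta\eta}$. It occurs in just one component of the SET,
\begin{equation}
 \braket{T(e_+,e_+)}_\PV=-i\sqrt2\,(\omega z)^2\lim_{X'\to X}\tr\,[e_+W_{\eta\eta}]_\PV .
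\end{equation}
All other frame components are those of adS. Thus
\begin{subequations}\label{eq:TPV}
\begin{align}
 \braket{T_{\mu\nu}}_\PV&=\tfrac14\braket{T}_\PV\,g_{\mu\nu}+\omega^4\mathcal T\ell_\mu\ell_\nu,\\
 \mathcal T&=\frac{z^4}{8\pi}\tr\big[Y[H]-H\,Y[1]\big]_\PV(X,X),\\
 \braket{T}_\PV&=\frac{\omega^4z^4}{\pi}\tr\big[Y[1]\big]_\PV(X,X),
 \label{eq:tracePV}
\end{align}
\end{subequations}
where the last line follows from the $(e_+,e_-)$ component. In particular, the SET is exactly linear in $H$.

The coincidence limit may be taken inside the integrals defining $[Y]_\PV$. The only possible divergence comes from $s_1,s_2\to0$, where the large-$w$ expansion of $I_\pm$ applies. Its term of order $w^{-n}$ is a polynomial of degree $2n$ in $k$. The Pauli--Villars sum therefore removes all terms of total order three or less, and the rest converges absolutely and uniformly as the points are joined.

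\section{Spectral form of the regularised SET}

We take $k>0$ in the derivation, and the case $k=0$ follows by continuity. Substituting \eqref{eq:hK} into $Y$ gives
\begin{equation}
 \tr\big[Y[H]\big]_\PV(X,X)=\int\frac{d^2X'}{\pi(zz')^3}\,[F(\xi)]_\PV\,H(u,X'),
 \label{eq:YF}
\end{equation}
where $F=\xi(\Phi_{++}+\Phi_{--})-2\Phi_{+-}$ and
\begin{equation}
 \Phi_{ab}=\int_0^\infty\!\!\int_0^\infty
 \frac{(w_1w_2)^{5/2}I_a(w_1)I_b(w_2)}{(w_1+w_2)^2\,e^{(w_1+w_2)\xi}}\,dw_1dw_2 .
\end{equation}

To evaluate $F$, define
\begin{equation}
 g^\lambda_a(\xi)=\int_0^\infty dw\,w^{\lambda-1}e^{-w\xi}I_a(w).
\end{equation}
Then $\partial_\xi g^\lambda_a=-g_a^{\lambda+1}$ and $g^{1/2}_a=\sqrt{2/\pi}\,Q_{a-1/2}$, with $Q$ the Legendre function of the second kind. Up to a constant, $g^\lambda_a$ is a scalar propagator on $(2\lambda+1)$-dimensional hyperbolic space. In this normalisation, the product formula of Fitzpatrick and Kaplan \cite{FK} reads, for $\xi>1$,
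\begin{multline}
 g^\lambda_ag^\lambda_b=\frac{2^\lambda}{\Gamma(\lambda)}\sum_{j=0}^\infty
 \frac{\sigma_j\,\Gamma(\sigma_j-\lambda+1)}{\Gamma(\sigma_j+\lambda)}\\
 \times A(j)A(j+a)A(j+b)A(j+a+b)\,g^\lambda_{\sigma_j},
 \label{eq:FK}
\end{multline}
where $\sigma_j=a+b+\lambda+2j$ and $A(t)=\Gamma(t+\lambda)/\Gamma(t+1)$.

Each $\partial_\xi^2\Phi_{ab}$ is a product of this type with $\lambda=7/2$. We introduce
\begin{align}
 \tau_j&=2k+2j+\tfrac52,\qquad y_j=\tau_j^2-\tfrac94,\\
 a_j&=\frac{\tau_j\,\Gamma(j+\frac52)\Gamma(j+2k+\frac52)\Gamma(j+k)\Gamma(j+k+2)}
 {j!\,\Gamma(j+2k+1)\Gamma(j+k+\frac32)\Gamma(j+k+\frac72)},
 \label{eq:aj}
\end{align}
and the abbreviations
\begin{gather*}
 \rho_j=\frac{2^{7/2}}{\Gamma(\frac72)}\frac{y_ja_j}{256\,\tau_j},\qquad n_j=j(j+2k),\\
 n_j'=n_j+\tfrac52\tau_j,\qquad P_j=2n_j+5(j+k).
\end{gather*}
Integrating \eqref{eq:FK} twice from infinity and using the duplication formula for $\Gamma$, we find
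\begin{subequations}\label{eq:Phi}
\begin{align}
 \Phi_{++}+\Phi_{--}&=\sum_j\rho_j\tau_jP_j\,g^{3/2}_{\tau_j},\\
 \Phi_{+-}&=\sum_j\rho_jn_j'\frac{(\tau_j+1)(\tau_j-\frac52)}{\tau_j-\frac32}\,g^{3/2}_{\tau_j+1}.
\end{align}
\end{subequations}
The recurrence relations for $I_\tau$ imply
\begin{subequations}\label{eq:rec}
\begin{align}
 2\tau\xi g^{3/2}_\tau&=(\tau+\tfrac12)g^{3/2}_{\tau-1}+(\tau-\tfrac12)g^{3/2}_{\tau+1},\\
 2\tau g^{1/2}_\tau&=g^{3/2}_{\tau-1}-g^{3/2}_{\tau+1}.
\end{align}
\end{subequations}

We claim that $F=\sum_j\beta_j\,(g^{3/2}_{\tau_j-1}-g^{3/2}_{\tau_j+1})$, where
\begin{equation}
 \beta_j=\tfrac12\rho_jP_j(\tau_j+\tfrac12)-d_j,\qquad d_j=\rho_jn_j(\tau_j+\tfrac52).
\end{equation}
The coefficients of $g^{3/2}_{\tau_0-1}$ agree because $d_0=0$. From \eqref{eq:aj},
\begin{equation}
 d_{j+1}=\rho_jn_j'\,\frac{(\tau_j-\frac52)(\tau_j+\frac72)}{\tau_j-\frac32}.
\end{equation}
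Equality of the coefficients of $g^{3/2}_{\tau_j+1}$ then reduces to the identity $P_j\tau_j=n_j(\tau_j+\frac52)+n_j'(\tau_j-\frac52)$, which proves the claim. Since $\beta_j=\frac34\rho_j(y_j-4+\frac83k^2)$, we obtain
\begin{gather}
 F(\xi)=\frac1{20\pi}\sum_{j=0}^\infty r_j\,Q_{\tau_j-1/2}(\xi),
 \label{eq:F}\\
 r_j=y_j\left(y_j-4+\tfrac83k^2\right)a_j>0 .
 \label{eq:rj}
\end{gather}

The Laplacian of the hyperbolic plane is $z^{-1}(\LL+2)z$. Consequently
\begin{equation}
 (y_j-\LL)^{-1}H=\frac{1}{2\pi}\int d^2X'\,\frac{z}{z'^3}\,Q_{\tau_j-1/2}(\xi)H(u,X').
 \label{eq:res}
\end{equation}
This kernel is positive and $\LL1=0$, so the resolvent has norm $1/y_j$ on bounded functions. Away from $X=X'$, the kernel in \eqref{eq:YF} is therefore a multiple of that of $\int_0^\infty\theta(t)e^{t\LL}dt$, where $\theta(t)=\sum_jr_je^{-ty_j}$.

It remains to exclude contact terms. Stirling's series gives
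\begin{equation}
 r_j=\tau_j^5+p_1(k)\tau_j^3+p_2(k)\tau_j+O(\tau_j^{-1}),
\end{equation}
with polynomials $p_1$, $p_2$ of degree at most four. By the Euler--Maclaurin formula, as $t\to0$ the function $\theta(t)$ is a combination of $t^{-3}$, $t^{-2}$ and $t^{-1}$ with such polynomial coefficients, plus $O(\ln t)$. Hence $[\theta]_\PV$ is integrable. After the Pauli--Villars sum both kernels are integrable functions that agree for $X\ne X'$, so the operators coincide. Replacing $\theta(t)$ by $\theta(t+\epsilon)$, we arrive at
\begin{equation}
 \mathcal T=\frac1{80\pi^2}\lim_{\epsilon\to0}\Bigg[\sum_jr_je^{-\epsilon y_j}
 \bigg(\frac1{y_j-\LL}-\frac1{y_j}\bigg)\Bigg]_\PV H .
 \label{eq:Tspec}
\end{equation}

\section{Schwinger--de Witt renormalisation}

\subsection{Subtraction constants}

The divergent parts of \eqref{eq:Tspec} are isolated by the identity
\begin{multline}
 \frac1{y_j-y}-\frac1{y_j}=\frac{y(y+2)}{2y_j^2}-\frac{y^2}{2y_j(y_j+2)}\\
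 +\frac{y^2(y+2)}{y_j^2(y_j+2)(y_j-y)} .
 \label{eq:split}
\end{multline}
The last term gives a convergent series. The first two require $\sum r_j/y_j^2$ and $\sum r_j/[y_j(y_j+2)]$, which we now find in closed form.

We write $\simeq$ for equality up to polynomials in $k$ of degree at most seven, whose coefficients may depend on the cut-off, and up to terms that vanish as the cut-off is removed. Such terms do not affect \eqref{eq:Tspec}. The summands have large-$\tau_j$ expansions in odd powers with polynomial coefficients. So, by the Euler--Maclaurin formula, the cut-off $e^{-\epsilon y_j}$ may be replaced by $j<J$. We denote the digamma function by $\Psi$.

Let $x_j=\tau_j/2$, fix $b_1=k+\frac54$ and $b_4=-\frac54$, and define
\begin{equation}
 w_j(b_2,b_3)=2x_j\prod_{i=1}^4\frac{\Gamma(x_j+b_i)}{\Gamma(x_j+1-b_i)} .
\end{equation}
Then $a_j=w_j(\frac54-k,\frac34)$. Dougall's very-well-poised sum \cite[Eq.~16.4.9]{NIST} states that, for $\delta=1-\sum_ib_i>0$,
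\begin{equation}
 \sum_{j=0}^\infty w_j=\Gamma(\delta)\prod_{i=2}^4\frac{\Gamma(b_1+b_i)}{\Gamma(b_1+b_i+\delta)} .
\end{equation}
Subtracting the tail, whose terms behave as $2j^{-1-2\delta}$, gives for $\delta=0$
\begin{equation}
 \sum_{j<J}w_j=2\ln J+\Psi(1)-\sum_{i=2}^4\Psi(b_1+b_i)+o(1).
 \label{eq:dougall}
\end{equation}
We also use a telescoping relation. If $E_1$ and $E_3$ are the elementary symmetric polynomials in the $b_i$, then
\begin{equation}
 \sum_{j<J}w_j\,(E_1x_j^2+E_3)=\frac{w_J}{2x_J}\prod_{i=1}^4(x_J-b_i),
 \label{eq:tele}
\end{equation}
as follows by induction on $J$.

First take $w_j(\frac54-k,-\frac14)=4a_j/(y_j+2)$, for which $E_1=1$ and $E_3=\frac32k^2-\frac{25}{16}$. The right-hand side of \eqref{eq:tele} is $\simeq0$ by Stirling's series. Thus \eqref{eq:dougall} and \eqref{eq:tele} yield
\begin{subequations}\label{eq:S0}
\begin{align}
 \sum_j\frac{4a_j}{y_j+2}&\simeq-\Psi(k)-\Psi(k+1),\\
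 \sum_ja_j&\simeq\tfrac32(k^2-1)\left[\Psi(k)+\Psi(k+1)\right].
\end{align}
\end{subequations}

Next let $S(k)=\lim_{J\to\infty}\big[\sum_{j<J}4a_j/y_j-2\ln2J\big]$. With $w_j=w_j(\frac14-k,\frac34)$, we have
\begin{align*}
 a_j(k)&=w_j\left[x_j^2-(k-\tfrac14)^2\right],\\
 a_{j-1}(k+1)&=w_j\left[x_j^2-(k+\tfrac54)^2\right].
\end{align*}
Hence $(k+2)a_j(k)-(k-1)a_{j-1}(k+1)=\frac34y_jw_j$, and \eqref{eq:dougall} gives
\begin{equation}
 (k+2)S(k)-(k-1)S(k+1)=-3\left[2+\Psi(k)+\Psi(k+2)\right].
\end{equation}
Substitution shows that one solution is
\begin{multline}
 S(k)=-2\Psi(k+1)-k(k^2-1)\Psi'(k+1)\\
 +\frac3{2k}+k^2-\frac k2-\frac72 .
 \label{eq:S}
\end{multline}
For $k>1$, any other solution differs from it by $k(k^2-1)$ times a periodic function. Now $a_j/\tau_j=1+O(k^2/\tau_j^2)$ uniformly for $k\ge1$, so the true $S$ is $O(\ln k)$ at large $k$. The same is true of \eqref{eq:S}. The periodic function therefore vanishes, and the recurrence extends \eqref{eq:S} to all $k>0$.

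Combining \eqref{eq:rj}, \eqref{eq:S0} and \eqref{eq:S}, we find
\begin{subequations}\label{eq:sums}
\begin{align}
 \sum_j\frac{r_j}{y_j^2}&\simeq\left(\tfrac53k^2-1\right)\Psi(k+1)\nonumber\\
 &\quad-\tfrac13k(k^2-1)(2k^2-3)\Psi'(k+1),\\
 \sum_j\frac{r_j}{y_j(y_j+2)}&\simeq\tfrac53k^2\,\Psi(k+1).
\end{align}
\end{subequations}

\subsection{Renormalised vacuum expectation values}

The regulator fields are removed by subtracting their covariant Schwinger--de Witt terms:
\begin{equation}
 \braket{O}_{\text{ren}}=\lim_{M\to\infty}\bigg[\braket{O}_\PV-\sum_{i=1}^8c_i\,O^{\text{loc}}(m_i)\ln\frac{m_i}{\nu}\bigg].
 \label{eq:ren}
\end{equation}
Here $\nu$ is the scale $\nu_{\text{SdW}}$ of \cite{AW}. The local terms are the variations, with respect to the metric or the mass, of the action with Lagrangian \cite{SdW}
\begin{equation}
 \frac1{16\pi^2}\left(2m^4+\tfrac13m^2R-\tfrac1{20}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\right).
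\end{equation}
To evaluate them we use \eqref{eq:G}, the conformal invariance of the Weyl term, and $z^4(\partial_x^2+\partial_z^2)^2=\LL(\LL+2)$. This gives $(\psibar\psi)^{\text{loc}}=-\omega^3k(k^2-1)/2\pi^2$, $J^{\text{loc}}_\mu=0$ and
\begin{multline}
 T^{\text{loc}}_{\mu\nu}=\frac{\omega^4k^2(k^2-1)}{8\pi^2}g_{\mu\nu}\\
 +\frac{\omega^4}{80\pi^2}\left[\tfrac53k^2\LL H-\tfrac12\LL(\LL+2)H\right]\ell_\mu\ell_\nu .
 \label{eq:Tloc}
\end{multline}

Suppose that $\braket{O}_\PV=[\mathcal O]_\PV$ for a function $\mathcal O(m)$ such that $\mathcal O-O^{\text{loc}}\ln(m/\nu)\to0$ as $m\to\infty$. Then \eqref{eq:ren} gives $\braket{O}_{\text{ren}}=\mathcal O(m)$. The convergent series from \eqref{eq:split} is $O(k^{-2})$, since $r_j=O(\tau_j^5)$ uniformly in $k$. We therefore only need to add polynomials to \eqref{eq:sums} so that, at large $k$, each sum is a polynomial times $\ln(m/\nu)$ up to terms that vanish. Stirling's series fixes these polynomials uniquely.

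The result is as follows. \emph{For every $k\ge0$ and every profile $H$ in our class, the renormalised SET is \eqref{eq:main}, with}
\begin{multline}
 \Pi(y)=\tfrac12\,y(y+2)\,\mathcal A-\tfrac12\,y^2\,\mathcal B\\
 +y^2(y+2)\sum_{j=0}^\infty\frac{r_j}{y_j^2(y_j+2)(y_j-y)},
 \label{eq:Pi}
\end{multline}
\emph{where $y_j=(2k+2j+1)(2k+2j+4)$, the weights $r_j$ are given by \eqref{eq:aj} and \eqref{eq:rj}, and}
\begin{subequations}\label{eq:AB}
\begin{align}
 \mathcal A&=\left(\frac{5k^2}3-1\right)\left[\Psi(k+1)+\ln\frac\omega\nu\right]\nonumber\\
 &\quad-\frac13k(k^2-1)(2k^2-3)\,\Psi'(k+1)\nonumber\\
 &\quad+\frac{2k^4}3-\frac{k^3}3-\frac{14k^2}9+\frac{151}{180},\\
 \mathcal B&=\frac{5k^2}3\left[\Psi(k+1)+\ln\frac\omega\nu\right]-\frac{5k}6+\frac5{36}.
\end{align}
\end{subequations}
By \eqref{eq:res}, the series for $\Pi(\LL)H$ converges uniformly. The SET is conserved because $H$ does not depend on $v$.

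The remaining v.e.v.s are independent of $H$ and are those of \cite{AW}:
\begin{subequations}
\begin{align}
 \braket{T}_{\text{adS}}&=-\frac{\omega^4}{4\pi^2}\left(\frac{11}{60}+k-\frac{k^2}6-k^3\right)\nonumber\\
 &\quad+\frac{\omega^4k^2(k^2-1)}{2\pi^2}\left[\Psi(k)+\ln\frac\omega\nu\right],
 \label{eq:T0}\\
 \braket{\psibar\psi}_{\text{ren}}&=\frac{\omega^3}{4\pi^2}\left(1-\frac k6-k^2\right)\nonumber\\
 &\quad-\frac{\omega^3k(k^2-1)}{2\pi^2}\left[\Psi(k)+\ln\frac\omega\nu\right],\\
 \braket{J^\mu}_{\text{ren}}&=0 .
\end{align}
\end{subequations}
The overall sign of the FC is opposite to that printed in \cite{AW}. Ours is the sign that follows from the definition $-\tr iS_F$ used there, and it gives $\braket{T}_{\text{adS}}=-m\braket{\psibar\psi}_{\text{ren}}-11\omega^4/240\pi^2$.

There are two independent checks. First, the coefficients of $\Psi(k+1)$ in \eqref{eq:sums} came from the mode sum alone, yet they give
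\begin{equation}
 \Pi(y)=\left[\tfrac53k^2y-\tfrac12y(y+2)\right]\ln\frac m\nu+o(1)
\end{equation}
as $k\to\infty$. This matches \eqref{eq:Tloc}, as is needed for the limit \eqref{eq:ren} to exist.

Second, the weights $r_j$ must reproduce the adS trace. Applying \eqref{eq:tele} to $a_j$ gives $\sum a_j(y_j-4+k^2)\simeq0$, and so $\sum r_j/y_j\simeq5k^2(k^2-1)\Psi(k)$. Equation \eqref{eq:tracePV} then gives
\begin{equation}
 \braket{T}_\PV=\frac{\omega^4}{2\pi^2}\left[k^2(k^2-1)\Psi(k)\right]_\PV,
\end{equation}
in agreement with \eqref{eq:T0}.

\section{Discussion and conclusions}

We have obtained the renormalised FC, CC and SET of a massive Dirac field on a family of space-times depending on a free function of three variables. The wave changes only the null component of the SET. This change is nonlocal along each wave front but local in $u$, so it disappears once a sandwich wave has passed.

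The poles of $\Pi$ lie at $y=\Delta(\Delta-3)$ with $\Delta=2k+4+2j$, the dimensions of spin-two fermion--antifermion states. For $k=0$ we have $r_j=\tau_jy_j(y_j+2)$, and the series can be summed. With $\kappa^2=y+\frac94$,
\begin{multline}
 \Pi(y)=\frac{5y}{36}-\frac{y(y+2)}4\bigg[\Psi\left(\frac54+\frac\kappa2\right)+\Psi\left(\frac54-\frac\kappa2\right)\\
 +2\ln\frac{2\omega}\nu-\frac{12}5\bigg].
\end{multline}

We now turn to backreaction, allowing a classical null source $\varrho\,\ell_\mu\ell_\nu$. On these metrics, curvature-squared terms in the gravitational action only shift $G$, $\Lambda$ and $\nu$. The same holds for a change of renormalisation scheme, such as the change to the Hadamard scheme of \cite{AW}. By \eqref{eq:main} and \eqref{eq:G}, the full semi-classical Einstein equations are equivalent to
\begin{subequations}
\begin{align}
 \Lambda+3\omega^2&=2\pi G\braket{T}_{\text{adS}},
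 \label{eq:back0}\\
 \left[\LL+\frac{G\omega^2}{5\pi}\Pi(\LL)\right]H&=-\frac{16\pi G}{\omega^2}\varrho .
 \label{eq:back}
\end{align}
\end{subequations}
The first equation is the shift of the cosmological constant noted in \cite{AW}. Once it holds, every profile with $\LL H=0$ is an exact source-free solution, at any amplitude. The corresponding statement for local corrections \cite{GST} thus survives the complete nonlocal fermion loop. These massless waves couple with an effective Newton constant given in closed form by
\begin{equation}
 \frac1{G_{\text{eff}}}=\frac1G+\frac{\omega^2}{5\pi}\mathcal A .
\end{equation}

Other source-free solutions with $\LL H=yH$ require a zero of $\Xi(y)=1+G\omega^2\Pi(y)/(5\pi y)$. For any $G>0$, $k$ and $\nu$, this function has at most two zeros outside $[y_0,\infty)$, counted with multiplicity. Otherwise we could choose three or four zeros $\zeta_a$ forming a set invariant under complex conjugation. The divided difference of $\Xi$ at these points would vanish. By \eqref{eq:Pi}, however, it equals
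\begin{equation}
 \frac{G\omega^2}{5\pi}\sum_j\frac{r_j}{y_j\prod_a(y_j-\zeta_a)}>0 .
\end{equation}
Below the two-fermion threshold, or at complex $y$, the loop therefore adds at most two branches of waves. Roots of this kind were studied for linearised gravity coupled to a holographic conformal field theory in \cite{GKNN}.

Our construction of the state requires $H$ to be bounded. Equation \eqref{eq:Pi} also makes sense for some unbounded profiles, including the Kaigorodov profile $H=z^3$, but we have not derived it for them. We have not addressed the stability of adS against perturbations outside the Siklos class.

\appendix

\section{Hadamard property of the vacuum}

Let $f=(f_1,f_2)$ be a test spinor and $\hat f=\int dv\,e^{ipv}f$. Up to a constant, the smeared field creates the vector
\begin{equation}
 V_f(p)=\int du\,U_p(0,u)\bigg[\hat f_1+\frac{h\hat f_2}{\sqrt2p}\bigg],\qquad p>0 .
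\end{equation}
Antiparticles, with $p<0$, are treated in the same way.

Put $R_p=2h(2p+h^2)^{-1}$, so that $h/p=(1+h^2/2p)R_p$. By \eqref{eq:U}, integration by parts replaces $h^2/2p$ with $i\partial_u+pH/2$. Thus $V_f=\int du\,U_p(0,u)\,g$, where
\begin{equation}
 g=\hat f_1+2^{-1/2}\left(1+\tfrac12pH+i\partial_u\right)R_p\hat f_2 .
\end{equation}
The spectral theorem gives $\int_0^\infty\|R_pa\|^2dp=2\|a\|^2$ for each vector $a$. Hence $\|V_f\|$ is bounded by the $L^2(d^2X)$ norms of finitely many $u$ and $v$ derivatives of $f$, and $W$ is a distribution. Since $h$ has no kernel, $|p|\,\|R_pa\|^2\to0$ as $p\to0$ in the first quadrant. The small arc in the contour rotation leading to \eqref{eq:Ws} therefore does not contribute.

To locate the wave front set, multiply $f$ by $e^{-i(Eu+Pv)+iq\cdot X}$ and let $\varkappa=|E|+|P|+|q|\to\infty$. If $P\le-\epsilon\varkappa$, then $V_f$ decays rapidly because $p>0$. Suppose instead that $E\le-\epsilon\varkappa$ and $|P|\le\epsilon'\varkappa$, where $\epsilon'\|H\|\le\epsilon/2$. Only $p<2\epsilon'\varkappa$ matters, and there
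\begin{equation}
 N=\frac{h^2}{2p}-\frac{pH}2-E\ge\frac{\epsilon\varkappa}2 .
\end{equation}
With the factor $e^{-iEu}$ taken out of $g$, each integration by parts replaces $g$ by $i\partial_u(N^{-1}g)$ and gains a factor $\varkappa^{-1}$. So $V_f$ again decays rapidly.

The Dirac equation allows only null covectors in the wave front set. A null covector with $P=0$ has $q=0$. Hence only those with $P>0$, or with $P=0$ and $E>0$, remain, and these are the positive-frequency ones.

Finally we check the anticommutator. For $\operatorname{Im}p>0$, equations \eqref{eq:dirac} with source $f$ are solved by
\begin{equation}
 \hat\phi=\frac{-i}{\sqrt2}\int_{-\infty}^udu'\,U_p(u,u')\bigg[\hat f_1+\frac{h\hat f_2}{\sqrt2p}\bigg],\quad
 \hat\eta=\frac{h\hat\phi+\hat f_2}{\sqrt2p}.
\end{equation}
By \eqref{eq:Ubound} and the Paley--Wiener theorem, this solution vanishes earlier than the support of $f$, as measured by the time function $v+cu$ with $c>\|H\|/2$. It is therefore locally the retarded solution. The advanced solution is obtained likewise from $\operatorname{Im}p<0$.

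For real $p\neq0$, the difference of these two solutions is $-i$ times the mode sum for the anticommutator. Any discrepancy is thus supported at $p=0$. It is a solution polynomial in $v$, with values in the dual of the domain of $h$. By \eqref{eq:dirac}, its leading coefficient obeys $h\phi=0$ and then $h\eta=0$, so it vanishes.

The anticommutator is therefore the canonical one. Together with the positive-frequency property, this is the microlocal spectrum condition, which is equivalent to the Hadamard form of $W$ in globally hyperbolic neighbourhoods \cite{Had}.

\end{document}
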